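\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Possible orders and lower orders of solutions of LDE's]{Possible orders and lower orders of solutions\\ of complex LDE's in the unit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All possible values of the order and the lower order of a non-trivial solution of $f^{(k)}+Af=0$ in the unit disc are determined in terms of the degree $p_2$ and the lower degree $p_1$ of $A$, for every $k$ and all $0\le p_1\le p_2\le\infty$. In particular, the lower bound $p_1/k-1$ for the lower order, asked for by Chyzhykov, Filevych, Gr\"ohn, Heittokangas and R\"atty\"a, is shown to fail for every $k$. For $k\ge2$ this bound does hold outside a pluripolar set of solutions, where the lower order is given by an explicit formula. The formula is valid for all equations in normal form. For almost all solutions, it extends the characterization of regular growth from degrees $p>2k$ to all degrees $p>k$.
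\end{abstract}

\maketitle

\section{Introduction and main results}

In the complex plane, solutions of linear differential equations with polynomial coefficients grow in a rigid way. By Wittich~\cite{W}, these are precisely the equations with entire coefficients whose solutions are all of finite order. If $A\not\equiv0$ is a polynomial, then every non-trivial solution of
\begin{equation}\label{eq:dek}
f^{(k)}+Af=0
\end{equation}
has both order and lower order $\deg(A)/k+1$; see~\cite{L}. In the unit disc $\D$ the polynomials are replaced by analytic functions of at most power growth, and these can grow irregularly. The purpose of this paper is to determine exactly how such irregularity affects the solutions.

Let $M(r,f)=\max_{|z|=r}|f(z)|$. The order and the lower order of a function $f$ analytic in $\D$ are
\[
\sigma_M(f)=\limsup_{r\to1^-}\frac{\log^+\log^+M(r,f)}{\log\frac1{1-r}},\qquad
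\lambda_M(f)=\liminf_{r\to1^-}\frac{\log^+\log^+M(r,f)}{\log\frac1{1-r}}.
\]
For the equation \eqref{eq:dek}, with $A$ analytic in $\D$, put $Q(r)=\max\{1,M(r,A)^{1/k}\}$ and
\begin{equation}\label{eq:q}
q_1=\liminf_{r\to1^-}\frac{\log Q(r)}{\log\frac1{1-r}},\qquad
q_2=\limsup_{r\to1^-}\frac{\log Q(r)}{\log\frac1{1-r}}.
\end{equation}
The numbers $p_1=kq_1$ and $p_2=kq_2$ are the lower degree and the degree of $A$ in the terminology of~\cite{CFGHR}.

By \cite[Theorem~1.4]{CHR}, non-trivial solutions of \eqref{eq:dek} satisfy $\sigma_M(f)\le(q_2-1)^+$, with equality if $q_2>2$. The lower order was studied by Chyzhykov, Filevych, Gr\"ohn, Heittokangas and R\"atty\"a. Their main results, which appear to be the best available, read as follows in our notation.

\begin{oldtheorem}[{\cite[Theorems~1 and~2, Corollary~4]{CFGHR}}]\label{th:old}
Let $k\in\N$ and $2<q_2<\infty$.
\begin{enumerate}
\item[\rm(a)] We have $q_1=q_2$ if and only if $\lambda_M(f)=\sigma_M(f)$ for one, and then for every, non-trivial solution $f$ of \eqref{eq:dek}.
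\item[\rm(b)] If $q_1>3-2/q_2$, then every non-trivial solution satisfies
\begin{equation}\label{eq:old}
(q_1-2)\,\frac{q_2-1}{q_2-2}\le\lambda_M(f)\le q_1\Bigl(1-\frac1{q_2}\Bigr).
\end{equation}
\item[\rm(c)] If $1\le q_1<q_2$, then each point of $[q_1-1,\,q_1(1-1/q_2)]$ is the common lower order of all non-trivial solutions of some equation \eqref{eq:dek} with these values of $q_1$ and $q_2$.
\end{enumerate}
\end{oldtheorem}

There is a gap between the left endpoints in (b) and (c). It is asked in~\cite{CFGHR} whether it can be closed by proving that
\begin{equation}\label{eq:conj}
\lambda_M(f)\ge q_1-1 .
\end{equation}
Our first result describes all relations between the four growth indicators, with no restriction on the parameters. We use the convention $\lambda/\sigma=0$ if $\sigma=0$ or $\sigma=\infty$.

\begin{theorem}\label{th:main}
Let $k\in\N$, $0\le q_1\le q_2\le\infty$ and $0\le\lambda\le\sigma\le\infty$. There exist a function $A$ analytic in $\D$, of lower degree $kq_1$ and degree $kq_2$, and a non-trivial solution $f$ of \eqref{eq:dek} with $\lambda_M(f)=\lambda$ and $\sigma_M(f)=\sigma$, if and only if
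\begin{equation}\label{eq:cond}
\sigma\le(q_2-1)^+\le\max\{1,\sigma\}
\quad\text{and}\quad
\lambda+\frac\lambda\sigma\le q_1\le2+\Bigl(\lambda-\frac\lambda\sigma\Bigr)^+.
\end{equation}
If $q_2>1$, then $f$ can be chosen zero-free.
\end{theorem}

The necessity is partly known. The inequalities for $q_2$ go back to~\cite{CHR}. For $0<\sigma<\infty$ the upper bound for $q_1$ is \cite[Theorem~3(a)]{CFGHR}, and the lower bound is proved there under the hypotheses of Theorem~\ref{th:old}(b). We prove all four inequalities in full generality. The main new point is that they are sufficient.

Solving \eqref{eq:cond} for $\lambda$ gives the exact range of the lower order. Put
\[
q_*=\begin{cases}0,&q_2\le2,\\[1mm] (q_1-2)^+\dfrac{q_2-1}{q_2-2},&q_2>2,\end{cases}
\qquad
q^*=\begin{cases}0,&q_2\le1,\\[1mm] q_1\Bigl(1-\dfrac1{q_2}\Bigr),&q_2>1,\end{cases}
\]
which for $q_2=\infty$ means $q_*=(q_1-2)^+$ and $q^*=q_1$.

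\begin{corollary}\label{cor:range}
Let $k\in\N$ and $0\le q_1\le q_2\le\infty$. The lower orders of the non-trivial solutions of all equations \eqref{eq:dek} with these values of $q_1$ and $q_2$ form exactly the interval $[q_*,q^*]$.
\end{corollary}

Since $q_*<q_1-1$ whenever $1<q_1<q_2$, the inequality \eqref{eq:conj} fails for every $k$ and every such pair. For instance, $q_1=3$ and $q_2=4$ allow a solution of lower order $3/2$. Thus the lower bound in \eqref{eq:old} is sharp.

For $k\ge2$, however, the solutions that violate \eqref{eq:conj} are rare. This is true for every equation in normal form,
\begin{equation}\label{eq:normal}
f^{(k)}+A_{k-2}f^{(k-2)}+\dotsb+A_1f'+A_0f=0,\qquad k\ge2,
\end{equation}
with coefficients analytic in $\D$. For \eqref{eq:normal} let $Q(r)$ be the largest of the numbers $1$ and $M(r,A_j)^{1/(k-j)}$, and define $q_1,q_2$ by \eqref{eq:q}. For both equations we write
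\[
\Phi(r)=\int_0^rQ(s)\,ds,\qquad
\Lambda=\liminf_{r\to1^-}\frac{\log^+\Phi(r)}{\log\frac1{1-r}}.
\]
A subset of the solution space, identified with $\C^k$, is pluripolar if some plurisubharmonic function $U\not\equiv-\infty$ equals $-\infty$ on it. Such a set has Lebesgue measure zero.

\begin{theorem}\label{th:generic}
Let $k\ge2$. There is a pluripolar set $\mathcal E$ of solutions of \eqref{eq:normal} such that each solution $f\notin\mathcal E$ satisfies
\begin{equation}\label{eq:twosided}
\log M(r,f)\le C+k\Phi(r),\quad
\Phi(r)\le C\Bigl(1+\log^+M\bigl(\tfrac{3+r}4,f\bigr)\Bigr)\log^3\frac e{1-r}
\end{equation}
for $0\le r<1$ and some $C=C(f)$. For these solutions $\lambda_M(f)=\Lambda$ and $\sigma_M(f)=(q_2-1)^+$. Moreover,
\begin{equation}\label{eq:Lambda}
(q_1-1)^+\le\Lambda\le q^*,
\end{equation}
and for any $k\ge2$ and $0\le q_1\le q_2\le\infty$, each value of $\Lambda$ permitted by \eqref{eq:Lambda} occurs for some equation \eqref{eq:dek}.
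\end{theorem}

It follows that the interval in Theorem~\ref{th:old}(c) cannot be enlarged if $k\ge2$, whereas for $k=1$ it extends to $[q_*,q^*]$. Theorems~\ref{th:main} and~\ref{th:generic} also give the following extension of Theorem~\ref{th:old}(a).

\begin{corollary}\label{cor:regular}
Let $1<q\le\infty$.
\begin{enumerate}
\item[\rm(a)] For \eqref{eq:normal}, we have $q_1=q_2=q$ if and only if $\lambda_M(f)=\sigma_M(f)=q-1$ for almost all solutions $f$.
\item[\rm(b)] For \eqref{eq:dek}, $k\in\N$ and $q>2$, the same holds with one, or equivalently all, non-trivial solutions in place of almost all. If $q\le2$, then every pair $0\le\lambda\le\sigma\le q-1$ occurs as $(\lambda_M(f),\sigma_M(f))$ for a non-trivial solution of some equation \eqref{eq:dek} with $q_1=q_2=q$.
\end{enumerate}
\end{corollary}

The extremal solutions in Theorem~\ref{th:main} are of the form $e^{-g}$, where $g$ is a sum of truncated Fej\'er polynomials. Such a polynomial has a large derivative near $z=1$, while its real part is bounded below. This makes the coefficient large without making the solution large. The constant Wronskian of \eqref{eq:normal} prevents all solutions from being very small at the same place, and this is the reason behind Theorem~\ref{th:generic}.

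Section~\ref{sec:estimates} contains the growth estimates, and Theorems~\ref{th:main} and~\ref{th:generic} are proved in Sections~\ref{sec:main} and~\ref{sec:generic}. The example in Section~\ref{sec:example} shows that a whole solution base can violate \eqref{eq:conj}, so $\mathcal E$ need not lie in a proper subspace.

\section{Growth estimates for solutions and coefficients}\label{sec:estimates}

We write
\[
H(r)=H(r,f)=\max\{1,\log M(r,f)\},\qquad \ell(r)=\log\frac e{1-r},
\]
and $(\log F)^{(j)}=(F'/F)^{(j-1)}$. Constants denoted by $C$ or implied by $\lesssim$ may depend on the equation, the solution and $\e$, but not on the variables $r,s,t,z$.

The first lemma is a variant of the growth estimate in~\cite{HKR}. The choice of $s$ in its proof is similar to that in the study of convex functions in \cite[Section~3]{CFGHR}.

\begin{lemma}\label{l:upper}
Let $f$ be a non-trivial solution of \eqref{eq:dek} or \eqref{eq:normal}, of lower order $\lambda$ and order $\sigma$. Then $H(r)\le C+k\Phi(r)$, and
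\begin{equation}\label{eq:upper}
\sigma\le(q_2-1)^+,\qquad\lambda+\frac\lambda\sigma\le q_1.
\end{equation}
\end{lemma}

\begin{proof}
Let $Y(r)=\max_{0\le j<k}M(r,f^{(j)})Q(r)^{-j}$. The equation gives $M(t,f^{(j+1)})\le kQ(t)^{j+1}Y(t)$ for $0\le j<k$. Since $Q$ is nondecreasing, integration along radii yields $Y(r)\le Y(s)+k\int_s^rQY$. By Gronwall's lemma,
\begin{equation}\label{eq:gronwall}
Y(r)\le Y(s)\exp\Bigl(k\int_s^rQ(t)\,dt\Bigr),\qquad0\le s\le r<1.
\end{equation}
Estimating $Y(s)$ by Cauchy's inequalities, we obtain
\begin{equation}\label{eq:step}
H(r)\le H\bigl(\tfrac{1+s}2\bigr)+C\ell(s)+k\int_s^rQ(t)\,dt.
\end{equation}
The choice $s=0$ gives $H(r)\le C+k\Phi(r)$, and hence $\sigma\le(q_2-1)^+$ and $\lambda\le q_1$.

It remains to prove the second inequality in \eqref{eq:upper} for $0<\sigma<\infty$. We may assume $q_1<\sigma+1$, since $\lambda+\lambda/\sigma\le\sigma+1$. Let $q_1<q<\sigma+1$ and $\sigma'>\sigma$. There are $r$ arbitrarily close to $1$ with $Q(r)\le(1-r)^{-q}$. For these $r$, use \eqref{eq:step} with $1-s=(1-r)^{q/(\sigma'+1)}$ to get
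\[
H(r)\lesssim(1-s)^{-\sigma'}+(1-s)(1-r)^{-q}=2(1-r)^{-q\sigma'/(\sigma'+1)}.
\]
Letting $q\to q_1$ and $\sigma'\to\sigma$ gives $\lambda\le q_1\sigma/(\sigma+1)$.
\end{proof}

\begin{lemma}\label{l:zerofree}
If $f$ is a zero-free solution of \eqref{eq:dek}, then
\[
\Bigl|\frac{f'(z)}{f(z)}\Bigr|\lesssim Q\Bigl(\frac{1+|z|}2\Bigr)+\frac1{1-|z|},\qquad z\in\D.
\]
\end{lemma}

\begin{proof}
Let $d$ be the smaller of $(1-|z|)/2$ and $1/Q((1+|z|)/2)$. Put $F(\zeta)=cf(z+d\zeta)$, with $c$ chosen so that $\max_{j<k}|F^{(j)}(0)|=1$. Then $F$ solves an equation \eqref{eq:dek} whose coefficient is bounded by $1$ in $\D$, so $|F|\le e^k$ by \eqref{eq:gronwall}. By the theorems of Montel and Hurwitz, the zero-free functions with this normalization and this bound form a compact family. Hence $|F'(0)/F(0)|$ is bounded by a constant depending only on $k$.
\end{proof}

The next lemma is a local form of the integrated logarithmic derivative estimate in~\cite{CGHR}.

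\begin{lemma}\label{l:local}
Let $K\ge1$, and let $F$ be analytic with $\log|F|\le K$ in $D(z_0,d)$. Suppose that $\log|F(z_1)|\ge-K$ for some $z_1$ with $|z_1-z_0|\le d/16$. Then for each $j\in\N$ the area mean of $|(\log F)^{(j)}|^{1/j}$ over $D(z_0,d/16)$ is at most $C_jK/d$, where $C_j$ depends only on $j$.
\end{lemma}

\begin{proof}
We may assume $z_1=0$ and $d=1$. Let $a_1,\dots,a_n$ be the zeros of $F$ in $|z|\le1/4$. Jensen's formula on $|z|=3/4$ gives $n\log3\le2K$. Write $F=e^h\prod_i(z-a_i)$ in $D(0,1/4)$. The maximum principle in $|z|\le3/4$ gives $\re h\le K+n\log2\le3K$, and $\re h(0)\ge-K$. By the Borel--Carath\'eodory inequality, $|h^{(j)}|\le C_jK$ in $D(0,1/8)$. Therefore
\[
|(\log F)^{(j)}(z)|^{1/j}\le C_j\Bigl(K+\sum_{i=1}^n\frac1{|z-a_i|}\Bigr),\qquad|z|<\frac18.
\]
Now integrate over $D(z_0,1/16)\subset D(0,1/8)$.
\end{proof}

We also need a lower estimate of the type due to Cartwright~\cite{C} and Linden~\cite{Lin}. A short proof of the required case is included.

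\begin{lemma}\label{l:min}
Let $\e>0$, and let $u$ be subharmonic in $\D$ with $u(z)\le1/(1-|z|)$ and $u(0)\ge-1$. Then
\[
\max_{|z-x|\le(1-x)/16}u(z)\ge-\frac{C_\e}{(1-x)^{1+\e}},\qquad\frac12\le x<1,
\]
where $C_\e$ depends only on $\e$.
\end{lemma}

\begin{proof}
Let $w=(1+z)/(1-z)$ and $\kappa=\cos\frac\pi{2(1+\e)}$. In the lens $\Omega=\{z:|\arg w|<\frac\pi{2(1+\e)}\}\subset\D$ we have
\[
\frac1{1-|z|}\le\frac2{1-|z|^2}=\frac{|w+1|^2}{2\re w}\le\frac1\kappa\Bigl(|w|+\frac1{|w|}\Bigr)\le\frac1{\kappa^2}\re\Bigl(w+\frac1w\Bigr).
\]
Thus $v=u-\kappa^{-2}\re(w+1/w)$ is subharmonic in $\Omega$, with $v\le\min\{0,u\}$ and $v(0)\ge-1-2\kappa^{-2}$.

Put $X=\bigl(\frac{1+x}{1-x}\bigr)^{1+\e}\ge3$, and let $\psi:\D\to\Omega$ be the inverse of the conformal map $z\mapsto(w^{1+\e}-X)/(w^{1+\e}+X)$. Then $\psi(0)=x$. By the Schwarz--Pick lemma, $|\psi(\zeta)-x|\le(1-x)/16$ for $|\zeta|\le1/33$. Let $m\le0$ be the maximum of $v\circ\psi$ on this disc. By the maximum principle,
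\[
v(\psi(\zeta))\le m\,\frac{\log(1/|\zeta|)}{\log33},\qquad\frac1{33}\le|\zeta|<1.
\]
At $\zeta=\psi^{-1}(0)=(1-X)/(1+X)$ we have $|\zeta|\ge1/2$ and $\log(1/|\zeta|)\ge2/X$. Hence $m\ge-\frac12(1+2\kappa^{-2})X\log33$.
\end{proof}

These two lemmas bound the coefficient in terms of a single solution, without an exceptional set of radii.

\begin{proposition}\label{p:key}
Let $f$ be a non-trivial solution of \eqref{eq:dek}, let $\e>0$, and put $S(R)=\sup_{0\le t\le R}(1-t)H(t)$. Then
\[
Q(r)\lesssim\frac{S\bigl(\frac{1+r}2\bigr)}{(1-r)^{2+\e}},\qquad\frac12\le r<1.
\]
\end{proposition}

\begin{proof}
Write $f=z^mf_0$ with $f_0(0)\ne0$, and choose $C_0$ such that $\log|f_0(z)|\le C_0H(|z|)$ and $\log|f_0(0)|\ge-C_0$. Let $z_0=re^{i\theta}$, $R=(1+r)/2$ and $d=R-r=1-R$. Since $S(R)\ge1$, Lemma~\ref{l:min} applies to
\[
u(z)=\frac{\log|f_0(Re^{i\theta}z)|}{C_0S(R)},\qquad x=\frac rR.
\]
It gives a point $z_1$ with $|z_1-z_0|\le d/16$ and $\log|f(z_1)|\ge-CS(R)d^{-1-\e}$. In $D(z_0,d)$ we have $\log|f|\le H(R)\le S(R)/d$. So Lemma~\ref{l:local} applies with $K=CS(R)d^{-1-\e}$.

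The coefficient $A=-f^{(k)}/f$ is a polynomial in the functions $(\log f)^{(j)}$, and the orders $j$ add up to $k$ in each monomial. Hence
\begin{equation}\label{eq:bell}
|A|^{1/k}\lesssim\sum_{j=1}^k|(\log f)^{(j)}|^{1/j}.
\end{equation}
As $|A|^{1/k}$ is subharmonic, averaging over $D(z_0,d/16)$ gives $|A(z_0)|^{1/k}\lesssim K/d$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\subsection{Necessity}
Two of the inequalities in \eqref{eq:cond} are contained in Lemma~\ref{l:upper}. For $\sigma'>\sigma$ we have $S(R)\lesssim(1-R)^{-(\sigma'-1)^+}$, so Proposition~\ref{p:key} gives $q_2\le2+(\sigma-1)^+$. This is the third inequality.

If $\sigma\le1$, the fourth follows from $q_1\le q_2\le2$. If $\sigma=\infty$, it follows from Proposition~\ref{p:key} and $S\le H$. If $1<\sigma<\sigma'<\infty$, then for $t\le R$,
\[
(1-t)H(t)\le(1-t)H(t)^{1/\sigma'}H(R)^{1-1/\sigma'}\lesssim H(R)^{1-1/\sigma'}.
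\]
Proposition~\ref{p:key} now gives $q_1\le2+\e+\lambda(1-1/\sigma')$. Let $\e\to0$ and $\sigma'\to\sigma$.

\subsection{Coefficients and solutions of prescribed growth}
In this subsection $r=1-e^{-t}$ with $t\ge1$. For nondecreasing functions $a,b\ge0$ we write $a\simeq b$ if, for each $\e>0$ and all large $t$,
\[
a(t)\le b((1+\e)t)+\e t\quad\text{and}\quad b(t)\le a((1+\e)t)+\e t.
\]
This is an equivalence relation, and it preserves the lower and upper limits of $a(t)/t$. If $x\ge1$, $N=\lfloor e^x\rfloor$ and $\delta=\e/(1+\e)$, then
\begin{equation}\label{eq:cut}
r^N\ge\tfrac14\ \text{ for }x\le t,\qquad
r^N\le\exp\bigl(-\tfrac12e^{\delta x}\bigr)\ \text{ for }x\ge(1+\e)t.
\end{equation}

\begin{lemma}\label{l:series}
Let $a\ge0$ be nondecreasing on $[1,\infty)$ with $a(t)=O(t^3)$. Then $A(z)=\sum_{n\ge1}e^{ka(n)}z^{\lfloor e^n\rfloor}$ is analytic in $\D$, and $\log Q(r)\simeq a(t)$.
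\end{lemma}

\begin{proof}
By \eqref{eq:cut}, $\frac14e^{ka(\lfloor t\rfloor)}\le A(r)\le(1+\e)te^{ka((1+\e)t)}+O(1)$, and $M(r,A)=A(r)$.
\end{proof}

The main construction prescribes the coefficient and one solution simultaneously.

\begin{proposition}\label{p:construction}
Let $\mathcal B$ be a set of triples $(x,y,\beta)$ with $1\le x\le y$ and $0\le\beta\le Cx^3$, of which $O(t^3)$ satisfy $x\le t$. Define
\[
a(t)=\max_{x\le t}\bigl(\beta-x+2\min\{t,y\}\bigr),\qquad b(t)=\max_{x\le t}\beta,
\]
where the maxima are over $\mathcal B$ and an empty maximum is $0$. Then for each $k\in\N$ there is an equation \eqref{eq:dek} with a zero-free solution $f$ such that
\[
\log Q(r)\simeq a(t),\qquad\log H(r,f)\simeq b(t).
\]
\end{proposition}

\begin{proof}
For $1\le x\le y$ let $N=\lfloor e^x\rfloor$, $L=\lfloor e^y\rfloor$ and
\[
P(z)=P_{x,y}(z)=z^N+\frac1N\sum_{j=N}^{4L}\Bigl(1-\frac j{4L}\Bigr)z^j.
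\]
We record four estimates, with constants depending only on $k$.

Since the Fej\'er kernel is non-negative, $\sum_{j=1}^{4L}(1-\frac j{4L})z^j$ has real part at least $-1/2$ in $\D$. Removing its first $N-1$ terms changes it by at most $N-1$. Thus
\begin{equation}\label{eq:P1}
\re P(z)\ge-2,\qquad z\in\D.
\end{equation}
Next, let $t\ge x$ and $s=\min\{t,y\}$. For $1\le i\le k$,
\begin{equation}\label{eq:P2}
P^{(i)}(r)\le N^i+\frac1N\min\Bigl\{(4L)^{i+1},\frac{i!}{(1-r)^{i+1}}\Bigr\}\lesssim e^{(i+1)s-x}.
\end{equation}
If $x\le s\le y$ and $J=\lfloor e^s\rfloor$, then the terms with $J\le j\le2J$ and \eqref{eq:cut} give
\begin{equation}\label{eq:P3}
P'(1-e^{-s})\ge\frac{J^2}{32N}\gtrsim e^{2s-x}.
\end{equation}
Finally, if $x\ge(1+\e)t$ and $0\le i\le k$, then
\begin{equation}\label{eq:P4}
P^{(i)}(r)\le2\sum_{j\ge N}j^ir^{j-i}\lesssim\frac{r^{N/2}}{(1-r)^{i+1}}\le\exp\Bigl((k+1)x-\frac14e^{\delta x}\Bigr).
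\end{equation}

Define
\[
g=\sum_{(x,y,\beta)\in\mathcal B}e^{\beta+\sqrt x}P_{x,y},\qquad f=e^{-g},\qquad A=-\frac{f^{(k)}}f.
\]
Put $t'=(1+\e)t$. By \eqref{eq:P4} and the assumptions on $\mathcal B$, the triples with $x>t'$ contribute $O(1)$ to $g,g',\dots,g^{(k)}$ in $|z|\le r$, uniformly in $t$. In particular $g$, $f$ and $A$ are analytic in $\D$. The Taylor coefficients of $g$ are non-negative, and $g(0)=0$.

\emph{Growth of $f$.} By \eqref{eq:P1}, $H(r)\lesssim t^3\exp(b(t')+\sqrt{t'})$. Conversely, the Taylor coefficients $c_j$ of $g$ satisfy Carath\'eodory's inequality $c_jr^j\le2\max_{|z|=r}\re(-g)$. Taking $j=N$ for a triple with $x\le t$ and using \eqref{eq:cut}, we get $H(r)\ge e^\beta/8$. Hence $\log H(r)\simeq b(t)$.

\emph{Growth of $A$.} For $s\ge x$ and $i\ge1$ we have
\[
\beta-x+(i+1)s\le i(\beta-x+2s).
\]
So \eqref{eq:P2}, applied with $t'$ in place of $t$, gives
\[
M(r,g^{(i)})\lesssim t^3\exp\bigl(ia(t')+\sqrt{t'}\bigr),\qquad1\le i\le k.
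\]
By \eqref{eq:bell}, $\log Q(r)\le a(t')+o(t)$.

For the converse, take a triple with $x\le t$, and let $s=\min\{t,y\}$ and $\rho=1-e^{-s}\le r$. By \eqref{eq:P3} and Lemma~\ref{l:zerofree},
\[
e^{\beta+\sqrt x-x+2s}\lesssim g'(\rho)\lesssim Q\bigl(\tfrac{1+r}2\bigr)+e^s.
\]
The left-hand side is at least $e^{\sqrt x}e^s$. Therefore the term $e^s$ can be absorbed for all but finitely many triples. The remaining triples make a bounded contribution to $a(t)$. It follows that $a(t)\le\log Q(\frac{1+r}2)+C$, and so $\log Q(r)\simeq a(t)$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:main}}\label{sec:completion}
Given $0\le\lambda\le\sigma\le\infty$, put $\theta=\lambda/\sigma$. There are sequences $1\le x_1<x_2<\dotsb$ and $0\le\beta_1\le\beta_2\le\dotsb$ with $n=O(x_n)$, $\beta_n=O(x_n^3)$ and
\begin{equation}\label{eq:stair}
\frac{\beta_n}{x_n}\to\sigma,\qquad\frac{\beta_n}{x_{n+1}}\to\lambda,\qquad\frac{x_n}{x_{n+1}}\to\theta.
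\end{equation}
Indeed, for $\sigma<\infty$ take $\beta_n=\sigma x_n$, where $x_n=n!$ if $\lambda=0$, $x_n=(\sigma/\lambda)^n$ if $0<\lambda<\sigma$, and $x_n=n$ if $0<\lambda=\sigma$. For $\sigma=\infty$ take $x_n=n!$ and $\beta_n=x_n+\lambda_nx_{n+1}$, where $\lambda_n=\lambda+n^{-1/2}$ if $\lambda<\infty$, and $\lambda_n=n$ otherwise. If $\sigma\ge1$, then $\beta_n-x_n$ is non-negative and nondecreasing.

Assume \eqref{eq:cond}. We distinguish three cases.

\smallskip
(i) Let $q_2\le1$, so that $\lambda=\sigma=0$. Apply Lemma~\ref{l:series} with $a(t)=\max\{q_1t,\,q_2\,n!\}$ for $n!\le t<(n+1)!$. The coefficient has the required degrees, and all solutions have order zero by Lemma~\ref{l:upper}.

\smallskip
(ii) Let $\sigma\ge1$, so that $q_2=\sigma+1$. By \eqref{eq:cond} there is $\tau\in[\theta,1]$ with $q_1=\lambda-\theta+2\tau$; if $\lambda=\infty$, take $\tau=0$. Apply Proposition~\ref{p:construction} to the triples $(x_n,y_n,\beta_n)$, where $y_n=\max\{x_n,\tau x_{n+1}\}$. For $x_n\le t<x_{n+1}$,
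\[
b(t)=\beta_n,\qquad a(t)=\beta_n-x_n+2\min\{t,y_n\}.
\]
Both $b(t)/t$ and $a(t)/t$ are nonincreasing on this interval. By \eqref{eq:stair}, the upper and lower limits of $b(t)/t$ are $\sigma$ and $\lambda$. Those of $a(t)/t$ are $\sigma+1=q_2$ and $\lambda-\theta+2\tau=q_1$.

\smallskip
(iii) Let $\sigma<1<q_2$, so that $\sigma+1\le q_2\le2$ and $\lambda+\theta\le q_1$. For $1\le q\le2$ and $m\in\N$ consider the triple
\[
B(q,m)=\bigl(\max\{(2-q)m,\sqrt m\},\,m,\,0\bigr).
\]
Its contribution to $a(t)$ vanishes for $t<\sqrt m$, never exceeds $q\min\{t,m\}$, and is at least $qm-\sqrt m$ for $t\ge m$.

Choose a subsequence $\{T_j\}$ of $\{x_n\}$ with $T_1\ge2$, and integers $m_j$, such that $T_j^2\le m_j\le\sqrt{T_{j+1}}$. Let $\mathcal B$ consist of three families:
\begin{enumerate}
\item the triples $(x_n,x_n,\beta_n)$, $n\in\N$;
\item the triples $B(q_2,m_j)$, $j\in\N$;
\item the triples $B(q_1,m)$, $m\in\N$, if $q_1\ge1$; and the triples $(m,m,0)$, $m\in\N\setminus\bigcup_j(q_1T_j,T_j)$, if $q_1<1$.
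\end{enumerate}
Only $O(t^2)$ triples have first entry at most $t$, so Proposition~\ref{p:construction} applies. The function $b$ is determined by the first family, so the upper and lower limits of $b(t)/t$ are $\sigma$ and $\lambda$.

Each family contributes at most $(q_2+o(1))t$ to $a(t)$, and the second gives $a(m_j)\ge q_2m_j-\sqrt{m_j}$. Hence $\limsup a(t)/t=q_2$. The third family gives $a(t)\ge q_1t-o(t)$. For $t<T_j$ the three families contribute at most
\[
(\lambda+\theta+o(1))T_j,\qquad2\sqrt{T_j},\qquad q_1T_j,
\]
respectively. Thus $a(T_j-1)\le(q_1+o(1))T_j$, and $\liminf a(t)/t=q_1$. This completes the proof of Theorem~\ref{th:main}.\qed

\section{Proof of Theorem~\ref{th:generic}}\label{sec:generic}

\subsection{Coefficients in terms of a solution base}
The reduction of order used here is close to the method of~\cite{CGHR}. The Wronskian of a solution base $f_1,\dots,f_k$ of \eqref{eq:normal} is constant, and we normalize it to be $1$. Put $H^*(r)=\max_jH(r,f_j)$. We claim that
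\begin{equation}\label{eq:base}
(1-r)Q(r)\lesssim H^*\bigl(\tfrac{1+r}2\bigr)+\ell(r),\qquad0\le r<1.
\end{equation}

Let $|z_0|=r$ and $d=(1-r)/4$. By Cauchy's inequalities, the functions $f_j$ and their derivatives of order less than $k$ are bounded in $D(z_0,d)$ by
\[
B=\exp\bigl(H^*(\tfrac{1+r}2)+C\ell(r)\bigr).
\]
Let $W_i$ be the Wronskian of $f_1,\dots,f_i$, and $W_0=1$. Expanding along the last row for $i=k-1,\dots,1$, we can renumber the base so that $|W_i(z_0)|\ge|W_{i+1}(z_0)|/(kB)$. Since $|W_k|=1$, it follows that $|W_i(z_0)|\ge(kB)^{-k}$. Also $|W_i|\le(kB)^k$ in $D(z_0,d)$. Thus Lemma~\ref{l:local} applies to each $W_i$ with $K=k\log(kB)$.

The operator in \eqref{eq:normal} has the classical Frobenius factorization
\[
\Bigl(\frac d{dz}-\psi_k\Bigr)\dotsm\Bigl(\frac d{dz}-\psi_1\Bigr),\qquad\psi_i=\frac{W_i'}{W_i}-\frac{W_{i-1}'}{W_{i-1}}.
\]
Hence $A_j$ is a universal polynomial in the functions $(\log W_i)^{(m)}$, and the orders $m$ add up to $k-j$ in each monomial. Therefore
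\[
|A_j|^{1/(k-j)}\lesssim\sum_{i,m=1}^k|(\log W_i)^{(m)}|^{1/m}.
\]
The left-hand side is subharmonic, so averaging over $D(z_0,d/16)$ proves \eqref{eq:base}.

\subsection{The exceptional set}
The next argument is the standard potential-theoretic one for exceptional values, which goes back to Ahlfors and Nevanlinna; see~\cite{N}. Pluripolar exceptional sets of solutions also appear in~\cite{Li}, in connection with zero distribution.

Let $F=(f_1,\dots,f_k)$ and $r_n=1-2^{-n}$. Choose $z_n$ at which the Euclidean norm $\|F\|$ attains its maximum on $|z|=r_n$, and put $e_n=F(z_n)/\|F(z_n)\|$. Writing $c\cdot e=\sum_jc_je_j$, define
\[
U(c)=\sum_{n=1}^\infty\frac{\log|c\cdot e_n|}{n^2},\qquad c\in\C^k.
\]
On each ball, $U$ is a constant plus a series of non-positive plurisubharmonic functions. The mean of $\log|c\cdot e_n|$ over the unit sphere is finite and independent of $n$. So $U$ is plurisubharmonic and $U\not\equiv-\infty$. Let $\mathcal E$ be the set of solutions $c\cdot F$ with $U(c)=-\infty$.

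Let $f=c\cdot F\notin\mathcal E$. The series $\sum_nn^{-2}\log(\|c\|/|c\cdot e_n|)$ converges and has non-negative terms, so $\log|c\cdot e_n|\ge-Cn^2$. Since $|f(z_n)|=|c\cdot e_n|\,\|F(z_n)\|$, we get $H^*(r_n)\le H(r_n,f)+Cn^2$. By monotonicity,
\begin{equation}\label{eq:one}
H^*(r)\le H\bigl(\tfrac{1+r}2,f\bigr)+C\ell(r)^2,\qquad0\le r<1.
\end{equation}

\subsection{Completion of the proof of Theorem~\ref{th:generic}}
Let $\Phi^*(r)=\sup_{s\le r}(1-s)Q(s)$. Since $Q$ is nondecreasing,
\begin{equation}\label{eq:Phi}
\Phi(r)\le\ell(r)\Phi^*(r),\qquad\Phi^*(r)\le2\Phi\bigl(\tfrac{1+r}2\bigr).
\end{equation}
The first inequality in \eqref{eq:twosided} is in Lemma~\ref{l:upper}. The second follows from \eqref{eq:base}, \eqref{eq:one} and \eqref{eq:Phi}. Thus $\lambda_M(f)=\Lambda$ for $f\notin\mathcal E$. Moreover, \eqref{eq:twosided} and \eqref{eq:Phi} give $\Lambda\ge(q_1-1)^+$ and $\sigma_M(f)\ge(q_2-1)^+$. Now \eqref{eq:upper} shows that $\sigma_M(f)=(q_2-1)^+$ and $\Lambda\le q^*$.

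It remains to realize a given value $\mu\in[(q_1-1)^+,q^*]$ as $\Lambda$. For $q_2\le1$ this is case (i) of Section~\ref{sec:completion}. For $q_2>1$, take $x_n,\beta_n$ as in \eqref{eq:stair} with $\lambda=\mu$ and $\sigma=q_2-1$. Apply Lemma~\ref{l:series} with $a(t)=0$ for $t<x_1$ and
\[
a(t)=\max\{q_1t,\ \beta_n+x_n\},\qquad x_n\le t<x_{n+1},
\]
where $q_1$ is replaced by $0$ in the displayed formulas if $q_1=\infty$. The upper limit of $a(t)/t$ is $q_2$. Its lower limit is $q_1$, because $\mu\le q^*$ means $\lambda+\lambda/\sigma\le q_1$, with equality if $q_1=\infty$. By \eqref{eq:Phi},
\[
\log^+\Phi(1-e^{-t})\simeq\sup_{1\le s\le t}(a(s)-s)^+=\max\{(q_1-1)^+t,\ \beta_n\}.
\]
Since $\mu\ge(q_1-1)^+$, we conclude that $\Lambda=\mu$.\qed

\section{Example}\label{sec:example}

Let $1<\sigma<\infty$ and $0<\lambda<\sigma$. We construct an equation $f''+Af=0$ with
\[
q_1=2+\lambda-\frac\lambda\sigma,\qquad q_2=\sigma+1,
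\]
which has two linearly independent solutions of the least possible lower order $q_*=\lambda<q_1-1$.

Put $x_0=0$, and for $n\in\N$ let $x_n=(\sigma/\lambda)^n$, $N_n=\lfloor e^{x_n}\rfloor$ and
\[
\tau_n=(\sigma-1)(x_n-x_{n-1})+i\pi,\qquad c_n=e^{\tau_1+\dotsb+\tau_n}=(-1)^ne^{(\sigma-1)x_n}.
\]
Define $\psi(z)=\sum_{n\ge1}\tau_nz^{N_n}$ and
\[
G(z)=\frac{e^{\psi(z)}}{(1-z)^2},\qquad E(z)=(1-z)e^{-\psi(z)/2},\qquad I(z)=\int_0^zG(\zeta)\,d\zeta.
\]
Since $E^2G=1$, the functions $f_\pm=Ee^{\pm I}$ form a solution base for the analytic coefficient $A=-G^2-E''/E$.

Let $r=1-e^{-t}$, and put $h(t)=(\sigma-1)x_n$ for $x_n\le t<x_{n+1}$. By \eqref{eq:cut},
\[
M(r,\psi)\le\sum_m|\tau_m|r^{N_m}\le h((1+\e)t)+O(\log t).
\]
Also $\re\psi(r)\ge(1-o(1))\,h(t/(1+\e))$, because $\re\tau_m>0$ and $r^{N_m}\to1$ uniformly for $x_m\le t/(1+\e)$. Hence $\log M(r,G)\simeq2t+h(t)$ and $M(r,G)\ge e^{2t}$. Since $M(r,\psi)=O(t)$, Cauchy's inequalities give $M(r,E''/E)=O(t^2e^{2t})$, which is negligible compared with $M(r,G)^2$. Therefore $\log Q(r)\simeq2t+h(t)$, and $q_1,q_2$ have the stated values.

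Now fix a small $\e>0$, and let $t=x_{n+1}/(1+\e)$ with $n$ large. For $|z|\le r$, \eqref{eq:cut} gives $\sum_{m>n}|\tau_m|r^{N_m}\le1-r\le|1-z|$. Consequently,
\[
\Bigl|\psi(z)-\sum_{m\le n}\tau_m\Bigr|\lesssim x_nN_n|1-z|.
\]
Both terms on the left have real part at most $(\sigma-1)x_n+\pi n+1$, so $|e^{\psi(z)}-c_n|\le e^{(\sigma+o(1))x_n}|1-z|$. Integration along a radius yields
\[
\Bigl|I(z)-\frac{c_nz}{1-z}\Bigr|\le e^{(\sigma+o(1))x_n},\qquad|z|\le r.
\]
Recall that $\re\frac z{1-z}>-\frac12$ in $\D$, and note that $\log M(r,E)=O(x_n)$. It follows that $\log M(r,f_+)\le e^{(\sigma+o(1))x_n}$ for odd $n$, and the same holds for $f_-$ and even $n$. Thus $\lambda_M(f_\pm)\le(1+\e)\lambda$ for all small $\e>0$. By Corollary~\ref{cor:range}, $\lambda_M(f_\pm)=\lambda$.

Both members of this solution base violate \eqref{eq:conj}, while almost all of their linear combinations satisfy it by Theorem~\ref{th:generic}. We do not know which pluripolar sets can occur as the set of solutions with $\lambda_M(f)<\Lambda$.

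\end{document}
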